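\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=1cm}
\newlist{statements}{enumerate}{1}
\setlist[statements,1]{label=\textup{(\alph*)},leftmargin=1cm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\series}{\Qbar[[z]]}
\newcommand{\ru}{\mathcal U}
\newcommand{\den}{\mathfrak d}
\newcommand{\size}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[An elementary proof of the height gap theorem]
{An elementary proof of the height gap theorem for Mahler functions}
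\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski, Bell, and Smertnig proved that the logarithmic Weil height of the
$n$th coefficient of a Mahler function has one of five maximal orders: $n$,
$\log^2 n$, $\log n$, $\log\log n$, or $1$. Their proof relies on Mahler's
transcendence method at every place of a number field, on radial asymptotics,
and on the solution of the Burnside problem for matrix semigroups. We give a
short proof that needs only linear algebra and the first properties of heights.
It recovers their characterizations of regular and automatic series. It also
shows that the largest height among the first $n$ coefficients has the stated
order for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

When a power series with algebraic coefficients satisfies a linear functional
equation, the arithmetic size of its coefficients tends to reflect the
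singularities of the equation. For differential equations, this principle is
familiar from the theory of $E$- and $G$-functions. We are concerned with its
counterpart for the substitution $z\mapsto z^k$, where $k\ge2$ is an integer.
One calls $f\in\series$ a \emph{$k$-Mahler function} if
\[
  p_0(z)f(z)=p_1(z)f(z^k)+\dots+p_d(z)f(z^{k^d})
\]
for some $p_0,\dots,p_d\in\Qbar[z]$ with $p_0p_d\ne0$. Examples are the
generating series of automatic sequences and of the regular sequences of
Allouche and Shallit \cite{AS92,Bec94}.

Adamczewski, Bell, and Smertnig \cite{ABS} determined how fast the heights of
the coefficients of such a series can grow. Their results have since been
extended to Hahn series \cite{FR}, and applied to a purity theorem \cite{FR25}
and to series with multiplicative coefficients \cite{BS26}. The purpose of this
paper is to prove their main theorem by elementary means.

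\subsection{The Height Gap Theorem}
For a place $p$ of $\Q$, that is, a prime or $\infty$, let $|\cdot|_p$ be the
usual absolute value on $\Qbar_p$, where $\Qbar_\infty=\mathbb C$. The
logarithmic Weil height of $a\in\Qbar$ is
\begin{equation}\label{eq:height}
  h(a)=\frac1{[\Q(a):\Q]}\sum_p\ \sum_{\sigma\colon\Q(a)\to\Qbar_p}
  \log^+|\sigma(a)|_p ,
\end{equation}
where $\log^+t=\log\max\{1,t\}$. We write $u\ll v$ or $u\in O(v)$ if $u\le Cv$
for some constant $C$ and all large values of the variable, and $u\asymp v$ if
$u\ll v\ll u$. As in \cite{ABS}, the notation $u\in O\cap\Omega(v)$ means that
$u\in O(v)$ and $u\notin o(v)$.

\begin{theorem}[Height Gap Theorem]\label{t:main}
Let $f=\sum_{n\ge0}a_nz^n\in\series$ be a $k$-Mahler function, and put
$H(x)=\max_{n\le x}h(a_n)$. Exactly one of the following cases occurs.
\begin{enumerate}
\item $H(x)\asymp x$, and so $h(a_n)\in O\cap\Omega(n)$.
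\item $H(x)\asymp\log^2x$, and so $h(a_n)\in O\cap\Omega(\log^2n)$.
\item $H(x)\asymp\log x$, and so $h(a_n)\in O\cap\Omega(\log n)$.
\item $H(x)\asymp\log\log x$, and so $h(a_n)\in O\cap\Omega(\log\log n)$.
\item $h(a_n)\in O(1)$.
\end{enumerate}
\end{theorem}

Two comments are in order.
\begin{itemize}[leftmargin=0.75cm]
\item The assertions about $h(a_n)$ form Theorem~1.1 of \cite{ABS}. Those about
$H$ are a little stronger, since they give lower bounds for every large $x$.
They imply the former because, for an increasing unbounded function $\varphi$,
the relation $h(a_n)\in o(\varphi(n))$ forces $H(x)\in o(\varphi(x))$.
\item All five cases occur \cite[Section~2]{ABS}. In order, examples are
$1/(1-2z)$, the product $\prod_{j\ge0}(1-z^{k^j})^{-1}$, the series $z/(1-z)^2$,
the generating series of the sum of the base-$k$ digits, and $1/(1-z)$.
\end{itemize}

\subsection{The structure behind the five cases}
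As in \cite{ABS}, each gap corresponds to a structural property of $f$. The
first two are governed by the roots of a polynomial, the Mahler denominator
(Theorems~\ref{t:first} and~\ref{t:second}). The last two are governed by a
monoid of matrices (Theorems~\ref{t:third} and~\ref{t:fourth}). In particular,
we also reprove Theorem~1.2 of \cite{ABS}.

\begin{theorem}\label{t:structure}
Let $f=\sum_{n\ge0}a_nz^n\in\series$ be a $k$-Mahler function. Then
$k$-regularity of $f$ is equivalent to $h(a_n)\in O(\log n)$, and
$k$-automaticity of $f$ is equivalent to $h(a_n)\in O(1)$.
\end{theorem}

\subsection{The method and its relation to earlier work}
In \cite{ABS}, the first gap is deduced from Nishioka's theorem \cite{Nis90} and
the lifting theorem of Philippon \cite{Phi15} and Adamczewski and Faverjon
\cite{AF17}, both extended to all places of a number field. Adamczewski and
Faverjon \cite{AF23} later found a simpler proof of these two theorems, which is
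still a transcendence argument with an auxiliary function. The second gap is
derived in \cite{ABS} from radial estimates of Adamczewski and Bell \cite{AB17},
Mahler's asymptotic formula for partitions into powers of $k$ \cite{Mah40}, and
a passage from values back to coefficients. The fourth gap follows \cite{BCH14}
and uses the theorem of McNaughton and Zalcstein \cite{MZ75}. We know of no
other proof of the height gap theorem.

None of these tools is needed here. Iterating the minimal equation of $f$ gives
relations
\[
  Q(z)f(z)=\sum_{i=1}^dP_i(z)f_i(z^N),\qquad N=k^n,
\]
in which the series $f_i$ are fixed, the polynomials $P_i$ have degree $O(N)$,
and the coefficients of $Q$ have height only $O(n)$. If we sort the exponents
modulo $N$, every piece of such a relation lies in one finite-dimensional space,
where it is determined by a bounded number of coefficients. This remains true
after multiplication by any polynomial $\psi$ of degree $O(N)$. One choice of
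$\psi$ gives the first gap, and another gives the second. For the fourth gap, we
count algebraic numbers of bounded height.

The closest earlier argument is the proof of Becker's conjecture by Bell,
Chyzak, Coons, and Dumas \cite{BCCD}, which builds on work of Kisielewski
\cite{Kis17}. They apply Cartier operators to the same iterated relations and
follow the poles, in order to show that certain roots of the Mahler denominator
prevent $f$ from being regular. We borrow this set-up. What we add is the
conversion of the poles into lower bounds for heights, in
Propositions~\ref{p:first} and~\ref{p:second}. The normalization in
Lemma~\ref{l:pole} comes from \cite{AB17} and \cite[Section~7]{ABS}.
Proposition~\ref{p:regular} and the treatment of the third gap are known; we
credit them below and include short proofs. The only results that we use without
proof are the properties (H1)--(H3) of heights and Burnside's theorem on
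irreducible matrix algebras.

\subsection*{Outline}
Section~\ref{s:prelim} collects definitions and some linear algebra, and
Section~\ref{s:upper} treats the upper bounds that come from the Mahler
denominator. The four gaps occupy Sections~\ref{s:first}--\ref{s:fourth}.
Theorems~\ref{t:main} and~\ref{t:structure} are deduced at the end of
Section~\ref{s:fourth}.

\subsection*{Notation}
From now on, $f=\sum_{n\ge0}a_nz^n\in\series$ is a $k$-Mahler function. We
assume $f\ne0$, the other case being trivial, and we view $\Qbar$ as a subfield
of $\mathbb C$. The set of roots of unity is $\ru$, and $\ru_k$ consists of
those whose order has a common factor with $k$. Thus a root of unity $\zeta$
lies outside $\ru_k$ exactly when $\zeta^{k^j}=\zeta$ for some $j\ge1$. The
letter $C$ stands for a constant at least $1$. It may change from line to line,
but it never depends on the variables $n$, $N$, or $x$.

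\section{Preliminaries}\label{s:prelim}

\subsection{The Mahler denominator}
The polynomials $Q$ such that $Qf\in\sum_{i\ge1}\Qbar[z]f(z^{k^i})$ form a
non-zero ideal of $\Qbar[z]$. Its generator $\den=z^\kappa b_0(z)$, normalized
by $b_0(0)=1$, is the \emph{Mahler denominator} of $f$. So there are polynomials
$b_1,\dots,b_e$ with
\begin{equation}\label{eq:den}
  z^\kappa b_0(z)f(z)=\sum_{i=1}^eb_i(z)f(z^{k^i}).
\end{equation}
For $n>\kappa$, the coefficient of $z^{n+\kappa}$ in \eqref{eq:den} expresses
$a_n$ in terms of $a_0,\dots,a_{n-1}$ and the coefficients of the $b_i$, without
any division. Hence all $a_n$ lie in a finitely generated subring of $\Qbar$,
and in particular in a number field.

\subsection{Heights and sizes}
We use three standard facts \cite[Chapter~1]{BG06}.
\begin{enumerate}[label=(H\arabic*),leftmargin=1.2cm]
\item One has $h(a/b)\le h(a)+h(b)$ for $b\ne0$, and $h(a^N)=Nh(a)$ for $N\ge1$.
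\item If $a\notin\{0\}\cup\ru$, then $h(a)>0$ (Kronecker).
\item At most $\exp(C(T+1))$ algebraic numbers have degree at most $D$ and
height at most $T$, where $C$ depends only on $D$ (Northcott). Indeed, the
coefficients of their minimal polynomials over $\mathbb Z$ are at most
$2^D\exp(DT)$ in modulus.
\end{enumerate}

Let $S$ be a finite set of places of $\Q$ containing $\infty$. The \emph{size}
$\size a$ of $a\in\Qbar$ is the largest of the numbers $|\sigma(a)|_p$ in
\eqref{eq:height} with $p\in S$. The size of a polynomial or a matrix is the sum
of the sizes of its coefficients or entries. In each case the size is
subadditive and submultiplicative. We call $a$ an \emph{$S$-integer} if
$|\sigma(a)|_p\le1$ for all $p\notin S$ and all $\sigma$. The $S$-integers form
a ring, and by \eqref{eq:height} they satisfy
\begin{equation}\label{eq:compare}
  \frac{\log^+\size a}{[\Q(a):\Q]}\le h(a)\le\#S\cdot\log^+\size a .
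\end{equation}
We choose $S$ so that all $a_n$ are $S$-integers, and we put
$\alpha(x)=\max_{n\le x}\max\{1,\size{a_n}\}$. Since the $a_n$ have bounded
degree,
\begin{equation}\label{eq:alpha}
  H(x)\asymp\log\alpha(x).
\end{equation}
This holds for every such $S$. We may therefore enlarge $S$ at the start of a
proof, so as to make finitely many given numbers $S$-integers.

\subsection{Cartier operators}
For integers $0\le r<N$, define $\Delta_{N,r}$ on Laurent series by
$\Delta_{N,r}\bigl(\sum c_nz^n\bigr)=\sum c_{Nn+r}z^n$. For all Laurent series
$u$ and $v$,
\begin{equation}\label{eq:cartier}
  \Delta_{N,r}\bigl(u(z)v(z^N)\bigr)=\Delta_{N,r}(u)\,v
  \qquad\text{and}\qquad
  u(z)=\sum_{r=0}^{N-1}z^r(\Delta_{N,r}u)(z^N).
\end{equation}
If $Q$ is a polynomial, then the first $M$ coefficients of $\Delta_{N,r}(Qf)$
are coefficients of $Qf$ of index less than $MN$. Writing $[z^j]$ for the
coefficient of $z^j$, we get
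\begin{equation}\label{eq:section}
  \bigl\lVert[z^j]\,\Delta_{N,r}(Qf)\bigr\rVert\le\size Q\,\alpha(MN)
  \qquad(0\le j<M).
\end{equation}
All our lower bounds rest on the following observation.

\begin{lemma}\label{l:finite}
For every finite-dimensional subspace $V$ of $\series$, there is an integer
$M\ge1$ such that $z^M$ divides no non-zero element of $V$. The coordinates of
$g\in V$ in a given basis are then fixed linear forms in the first $M$
coefficients of $g$.
\end{lemma}

\begin{proof}
The spaces $V\cap z^M\series$ decrease and have zero intersection, so one of
them is zero. Truncation modulo $z^M$ is then injective on $V$, and has a linear
left inverse.
\end{proof}

\subsection{The minimal equation}\label{ss:minimal}
The series $f(z^{k^j})$, $j\ge0$, span a finite-dimensional vector space over
$\Qbar(z)$. Let $d\ge1$ be maximal such that the series
\[
  f_i(z)=f(z^{k^{i-1}})\qquad(1\le i\le d)
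\]
are linearly independent over $\Qbar(z)$. Then there are polynomials
$p_0,\dots,p_d$ without common root such that
\begin{equation}\label{eq:minimal}
  p_0(z)f(z)=\sum_{i=1}^dp_i(z)f_i(z^k).
\end{equation}
This is the \emph{minimal $k$-Mahler equation} of $f$. We have $p_d\ne0$ by
independence. We also have $p_0\ne0$, for otherwise \eqref{eq:cartier} would
give $\sum_i\Delta_{k,r}(p_i)f_i=0$ for every $r$, and all $p_i$ would vanish.
The same construction applies with any power $\ell=k^j$, $j\ge1$, in place of
$k$. In particular, $f$ is $\ell$-Mahler.

Let $A(z)$ be the companion matrix with first row $(p_1/p_0,\dots,p_d/p_0)$,
ones on the subdiagonal, and zeros elsewhere. The column
$F=(f_1,\dots,f_d)^T$ satisfies $F(z)=A(z)F(z^k)$. Put $\delta=\max_i\deg p_i$
and
\[
  A_n(z)=A(z)A(z^k)\cdots A(z^{k^{n-1}}),\qquad
  q_n(z)=\prod_{j=0}^{n-1}p_0(z^{k^j}).
\]
Let $(R_{n,1},\dots,R_{n,d})$ be the first row of $A_n$. The entries of $p_0A$
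are polynomials of degree at most $\delta$. Hence, with $N=k^n$,
\begin{equation}\label{eq:iterate}
  f(z)=\sum_{i=1}^dR_{n,i}(z)f_i(z^N),\qquad
  q_nR_{n,i}\in\Qbar[z],\qquad\deg(q_nR_{n,i})\le\delta N.
\end{equation}
Finally, for an integer $D\ge0$, we let $V_D$ be the $\Qbar$-vector space with
basis
\[
  z^jf_i(z)\qquad(0\le j\le D,\ 1\le i\le d).
\]

\subsection{Automatic and regular series}
The \emph{$k$-kernel} of $f$ is the set of all series $\Delta_{k^n,r}f$. The
series $f$ is \emph{$k$-automatic} if this set is finite, and \emph{$k$-regular}
if it spans a finite-dimensional $\Qbar$-vector space $W$; see \cite{AS03}.

Suppose that $f$ is $k$-regular, and choose a basis $g_1=f,g_2,\dots,g_m$ of $W$
from the $k$-kernel. The operators $\Delta_{k^n,r}$ are exactly the products of
$n$ of the operators $\Delta_{k,0},\dots,\Delta_{k,k-1}$. So they preserve $W$,
and their matrices form a monoid $\Gamma\subseteq\Qbar^{m\times m}$ with $k$
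generators. (In the language of \cite{ABS}, it is the semigroup of a minimal
linear representation.) Let $\Gamma_n$ be the set of products of at most $n$
generators, and put $\rho(n)=\max_{X\in\Gamma_n}\size X$.

\begin{lemma}\label{l:monoid}
If $f$ is $k$-regular, then for all $n\ge0$,
\[
  \alpha(k^n-1)\le C\rho(n),\qquad
  \rho(n)\le C\alpha(Ck^n),\qquad
  \#\Gamma_n\le\bigl(\#\{a_i:i\le Ck^n\}\bigr)^C.
\]
\end{lemma}

\begin{proof}
For $r<k^n$, the number $a_r$ is the constant term of $\Delta_{k^n,r}g_1$. It is
thus a fixed linear form in the entries of the matrix of $\Delta_{k^n,r}$, which
gives the first bound. Now take $M$ as in Lemma~\ref{l:finite} for $W$. The
entries of $X\in\Gamma_n$ are fixed linear forms in $mM$ numbers, namely the
first $M$ coefficients of $Xg_1,\dots,Xg_m$. As the $g_j$ are fixed elements of
the $k$-kernel, each of these numbers is an $a_i$ with $i\le Ck^n$. The other
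two bounds follow.
\end{proof}

\section{Upper bounds}\label{s:upper}

\begin{proposition}\label{p:upper}
One always has $H(x)\ll x$. If all non-zero roots of $\den$ lie in $\ru$, then
$H(x)\ll\log^2x$.
\end{proposition}

\begin{proof}
Let $\beta(x)$ be $1$ plus the sum of the sizes of the coefficients of index at
most $x$ in the power series $b_1/b_0,\dots,b_e/b_0$. Partial fractions show
that $\log\beta(x)\ll x$, and that $\log\beta(x)\ll\log x$ if all roots of $b_0$
lie in $\ru$. Dividing \eqref{eq:den} by $b_0$ and comparing coefficients, we
obtain
\[
  \alpha(x)\le\beta(x+\kappa)\,\alpha\Bigl(\frac{x+\kappa}k\Bigr)
  \le\beta(2x)\,\alpha(2x/3)\qquad(x\ge3\kappa).
\]
Iterate this until the argument drops below a fixed bound. The result is
\[
  \log\alpha(x)\le C+\sum_j\log\beta\bigl(2(2/3)^jx\bigr),
\]
where the sum has $O(\log x)$ terms. Both claims follow from \eqref{eq:alpha}.
\end{proof}

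The next result is due to Dumas \cite[Th\'eor\`eme~30]{Dum93}. The proof
combines a substitution used in \cite{BCCD} and \cite[Section~10]{ABS} with an
argument of Becker \cite[Theorem~2]{Bec94}.

\begin{proposition}\label{p:regular}
If all non-zero roots of $\den$ lie in $\ru_k$, then $f$ is $k$-regular.
\end{proposition}

\begin{proof}
For $\zeta\in\ru_k$, the set $\{\zeta^{k^j}:j\ge1\}$ is finite and does not
contain $\zeta$. Let $T_\zeta$ be the monic squarefree polynomial with this set
of roots. Then $(z-\zeta)T_\zeta(z)$ is squarefree, and each of its roots is a
root of $T_\zeta(z^k)$. Let $T$ be the product of the $T_\zeta$ over the roots
of $b_0$, counted with multiplicity. It follows that $b_0T$ divides $T(z^k)$,
and hence $T(z^{k^i})$ for every $i\ge1$. By \eqref{eq:den}, the series $g=f/T$
satisfies
\[
  g(z)=\sum_{i=1}^ec_i(z)g(z^{k^i}),\qquad
  c_i(z)=\frac{b_i(z)T(z^{k^i})}{z^\kappa b_0(z)T(z)}\in\Qbar[z,z^{-1}].
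\]
Choose an integer $E\ge\deg T$ such that all exponents in the $c_i$ lie in
$[-E,E]$. Let $U$ be the span of the series $z^jg(z^{k^i})$ with $|j|\le E$ and
$0\le i<e$. By the equation for $g$, every element of $U$ is a linear
combination of series $z^jg(z^{k^i})$ with $|j|\le2E$ and $1\le i\le e$. The
operator $\Delta_{k,r}$ sends such a series to $0$ or to
$z^{\lfloor j/k\rfloor}g(z^{k^{i-1}})$, so it preserves $U$. Since $f=Tg\in U$,
the $k$-kernel of $f$ lies in $U$.
\end{proof}

\section{First gap: Mahler functions of sublinear height}\label{s:first}

Following \cite{ABS}, we call $f$ \emph{totally analytic} if
$\sum\sigma(a_n)z^n$ has radius of convergence at least $1$ for every place $p$
and every embedding $\sigma\colon\Qbar\to\Qbar_p$.

\begin{theorem}\label{t:first}
The following conditions are equivalent, and $H(x)\asymp x$ if they fail.
\begin{statements}
\item $h(a_n)\in o(n)$.
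\item All non-zero roots of $\den$ lie in $\ru$.
\item $f$ is totally analytic.
\item $h(a_n)\in O(\log^2n)$.
\end{statements}
\end{theorem}

The main point is the next proposition. To prove it, we write $\lambda^{k^n}$ as
a quotient of two linear combinations of the first $O(k^n)$ coefficients of $f$,
with weights of small height.

\begin{proposition}\label{p:first}
If $\den$ has a root $\lambda\notin\{0\}\cup\ru$, then $H(x)\gg x$.
\end{proposition}

\begin{proof}
We first fix some data. Enlarge $S$ so that $\lambda$ and the coefficients of
$p_0$ are $S$-integers. The numbers $\lambda^{k^j}$ are distinct, so there is
$n_0\ge1$ with $p_0(\lambda^{k^j})\ne0$ for all $j\ge n_0$. Take $M$ as in
Lemma~\ref{l:finite} for the space $V_{\delta+1}$. Choose a finite set
$\mathcal L$ of linear forms in the first $M$ coefficients of a power series
whose common kernel is $V_\delta+z^M\series$. After scaling, their coefficients
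are algebraic integers.

Now let $n\ge n_0$ and $N=k^n$. Multiply the relation \eqref{eq:iterate} by
$q_n$, and divide it by the highest power $(z-\lambda)^t$ that divides $q_n$ and
all $q_nR_{n,i}$. The polynomial in front of $f$ is then a multiple of $\den$,
so it still vanishes at $\lambda$. The relation therefore reads
\begin{equation}\label{eq:reduced}
  (z-\lambda)Q(z)f(z)=\sum_{i=1}^dP_i(z)f_i(z^N),
\end{equation}
with polynomials $Q$ and $P_i$, where $\deg P_i\le\delta N$. By the maximality
of $t$, there is an index $i_0$ with $P_{i_0}(\lambda)\ne0$. Moreover,
\[
  Q(z)=\frac{q_{n_0}(z)}{(z-\lambda)^{t+1}}\prod_{j=n_0}^{n-1}p_0(z^{k^j}).
\]
By the choice of $n_0$, the first factor is a polynomial, and there are only
finitely many possibilities for it. Thus the coefficients of $Q$ are
$S$-integers, and $\size Q\le C^n$.

Let $\psi=(z^N-\lambda^N)/(z-\lambda)$. Since $\psi(\lambda)=N\lambda^{N-1}$, we
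have
\[
  0\ne(\psi P_{i_0})(\lambda)
  =\sum_{r=0}^{N-1}\lambda^r\,\Delta_{N,r}(\psi P_{i_0})(\lambda^N).
\]
Pick $r$ such that the $r$th term is non-zero, and set $g=\Delta_{N,r}(Qf)$.
Multiplying \eqref{eq:reduced} by $\psi$ and applying $\Delta_{N,r}$ gives
\[
  (z-\lambda^N)\,g=\sum_{i=1}^d\Delta_{N,r}(\psi P_i)\,f_i .
\]
The polynomials $\Delta_{N,r}(\psi P_i)$ have degree at most $\delta$, because
$\deg(\psi P_i)<(\delta+1)N$. One of them is not divisible by $z-\lambda^N$. As
the $f_i$ are linearly independent over $\Qbar(z)$, we conclude that
\begin{equation}\label{eq:inout}
  (z-\lambda^N)\,g\in V_\delta\qquad\text{and}\qquad g\notin V_\delta .
\end{equation}

We claim that $L(g)\ne0$ for some $L\in\mathcal L$. If not, $z^M$ divides $g-v$
for some $v\in V_\delta$. Then $(z-\lambda^N)(g-v)$ lies in $V_{\delta+1}$ and
is divisible by $z^M$, so it is zero. This gives $g=v$, against
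\eqref{eq:inout}.

For such a form $L$, the first part of \eqref{eq:inout} yields
\[
  \lambda^N=\frac{L(zg)}{L(g)} .
\]
The numerator and the denominator are $S$-integers. By \eqref{eq:section}, their
sizes are at most $C^n\alpha(MN)$. Hence (H1) and \eqref{eq:compare} give
\[
  k^nh(\lambda)\le C\bigl(n+\log\alpha(Mk^n)\bigr)\qquad(n\ge n_0).
\]
As $h(\lambda)>0$ by (H2), we obtain $H(Mk^n)\gg k^n$. Since $H$ is
non-decreasing, $H(x)\gg x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
Proposition~\ref{p:upper} gives (b)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is
trivial. If (b) fails, then $H(x)\asymp x$ by Propositions~\ref{p:upper}
and~\ref{p:first}, so (a) fails. Finally, the $a_n$ are $S$-integers in a fixed
number field. So (c) means that $\log^+\size{a_n}\in o(n)$, which is (a) by
\eqref{eq:compare}.
\end{proof}

\section{Second gap: recognizing regular series}\label{s:second}

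\begin{theorem}\label{t:second}
The following conditions are equivalent, and $H(x)\gg\log^2x$ if they fail.
\begin{statements}
\item $h(a_n)\in o(\log^2n)$.
\item All non-zero roots of $\den$ lie in $\ru_k$.
\item $f$ is $k$-regular.
\item $h(a_n)\in O(\log n)$.
\end{statements}
\end{theorem}

The lower bound will be reduced to the case where $p_0(1)=0$ in the minimal
equation \eqref{eq:minimal}. We need two lemmas. The first bounds the
polynomials in a relation by the coefficients of $f$. The second computes the
leading term of $R_{n,1}$ at $z=1$.

\begin{lemma}\label{l:relation}
Fix an integer $D\ge0$. Let $N\ge1$, and let $Q,P_1,\dots,P_d\in\Qbar[z]$
satisfy
\[
  Q(z)f(z)=\sum_{i=1}^dP_i(z)f_i(z^N),\qquad\deg P_i\le DN.
\]
Then all coefficients of the $P_i$ have size at most $C\size Q\,\alpha(CN)$,
where $C$ is independent of $N$ and of the polynomials.
\end{lemma}

\begin{proof}
For $0\le r<N$, we have $\Delta_{N,r}(Qf)=\sum_i\Delta_{N,r}(P_i)f_i\in V_D$.
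Every coefficient of every $P_i$ is a coordinate of one of these series in the
basis $(z^jf_i)$. Now apply Lemma~\ref{l:finite} to $V_D$ and use
\eqref{eq:section}.
\end{proof}

\begin{lemma}\label{l:pole}
Suppose that $p_0(1)=0$. There are real numbers $s,c>0$ and complex numbers
$\theta_n$ such that
\[
  \lim_{t\to1^-}(1-t)^{sn}R_{n,1}(t)=\theta_n\,k^{-sn(n-1)/2}\qquad(n\ge0),
\]
and such that any $d$ consecutive non-negative integers include an $n$ with
$|\theta_n|\ge c^{n+d}$.
\end{lemma}

\begin{proof}
The $p_i$ have no common root, so some $p_i/p_0$ has a pole at $1$. Writing
$\ord$ for the order of vanishing at $1$, we therefore have
\[
  s:=\max_{1\le i\le d,\ p_i\ne0}\frac{\ord p_0-\ord p_i}{i}>0 .
\]
For $0<t<1$, put $\pi_n(t)=\prod_{j=0}^{n-1}(1-t^{k^j})^s$. For fixed $n$, we
have $\pi_n(t)\sim k^{sn(n-1)/2}(1-t)^{sn}$ as $t\to1^-$. By the choice of $s$,
the limits
\[
  c_i=\lim_{t\to1^-}\pi_i(t)\,\frac{p_i(t)}{p_0(t)}\qquad(1\le i\le d)
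\]
are finite and not all zero.

Write $u_n=R_{n,1}$, so that $u_0=1$, and set $u_n=0$ for $n<0$. From
$A_n(z)=A(z)A_{n-1}(z^k)$ we see by induction that the first column of $A_n$ is
$(u_n(z),u_{n-1}(z^k),\dots,u_{n-d+1}(z^{k^{d-1}}))^T$, and that
\[
  u_n(z)=\sum_{i=1}^d\frac{p_i(z)}{p_0(z)}\,u_{n-i}(z^{k^i})\qquad(n\ge1).
\]
Also $\pi_n(t)=\pi_i(t)\pi_{n-i}(t^{k^i})$ for $i\le n$. By induction, the
limits $\theta_n=\lim_{t\to1^-}\pi_n(t)u_n(t)$ thus exist and satisfy
\[
  \theta_0=1,\qquad\theta_n=c_1\theta_{n-1}+\dots+c_d\theta_{n-d}\quad(n\ge1),
\]
where $\theta_n=0$ for $n<0$. This gives the stated limit.

Let $d'\le d$ be the largest index with $c_{d'}\ne0$. Then
$(\theta_n,\dots,\theta_{n-d'+1})^T=B^n(1,0,\dots,0)^T$ for an invertible
companion matrix $B$. Applying $B^{-n}$ shows that this vector has an entry of
modulus at least $c^n$, for some $c\in(0,1]$ independent of $n$. The last
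assertion follows.
\end{proof}

We now multiply $R_{n,1}$ by a polynomial $Q$ that clears its denominator, has
size at most $C^n$, and has a very large leading term at $z=1$.

\begin{proposition}\label{p:second}
If $p_0(1)=0$ in the minimal equation \eqref{eq:minimal}, then
$H(x)\gg\log^2x$.
\end{proposition}

\begin{proof}
After scaling the equation, we can write $p_0(z)=(1-z)^\nu p(z)$ with $p(1)=1$.
Take $s$, $c$, and $\theta_n$ from Lemma~\ref{l:pole}, and let $n$ be a large
integer with $|\theta_n|\ge c^{n+d}$. Put $N=k^n$ and
$m=n-\lceil\log_kn\rceil$, and define the polynomials
\[
  \psi=\prod_{j=0}^{m-1}\biggl(\frac{1-z^{k^m}}{1-z^{k^j}}\biggr)^{\nu},\qquad
  Q=\psi q_n=\prod_{j=0}^{n-1}\bigl(1-z^{k^{\max\{j,m\}}}\bigr)^\nu\,p(z^{k^j}).
\]
Then
\[
  \deg\psi\le\nu nk^m\le\nu N,\qquad
  \size Q\le(2^\nu\size p)^n,\qquad
  k^{\nu mn}\le\lim_{t\to1^-}\frac{Q(t)}{(1-t)^{\nu n}}<\infty .
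\]
By \eqref{eq:iterate}, Lemma~\ref{l:relation} applies with $P_i=QR_{n,i}$ and
$D=\delta+\nu$. So $P=QR_{n,1}$ is a polynomial of degree at most $DN$, and its
coefficients have modulus at most $C^n\alpha(CN)$.

Put $w=(\nu-s)n$. By Lemma~\ref{l:pole}, the limit
$\Lambda=\lim_{t\to1^-}|P(t)|/(1-t)^w$ exists, is finite, and satisfies
\[
  \Lambda\ge c^{n+d}\,k^{\nu mn-sn^2/2}>0 .
\]
Consequently $w$ is the order of vanishing of $P$ at $1$. In particular, it is a
non-negative integer, and
\[
  \Lambda=\frac{|P^{(w)}(1)|}{w!}
  \le C^n\alpha(CN)\sum_{j=0}^{DN}\binom jw
  \le C^n\alpha(CN)\,(DN+1)^{w+1}.
\]
Comparing the two bounds for $\Lambda$ gives
\begin{equation}\label{eq:sharp}
  \log_k\alpha(Ck^n)\ge\nu mn-\frac{sn^2}2-(\nu-s)n^2-O(n)
  =\frac s2\,n^2-O(n\log n).
\end{equation}
The integers $n$ under consideration have bounded gaps, and $\alpha$ is
non-decreasing. Therefore $\log\alpha(x)\gg\log^2x$, and we conclude by
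\eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
The implication (b)$\Rightarrow$(c) is Proposition~\ref{p:regular}. Since
$\rho(n)\le\rho(1)^n$ for $n\ge1$, the first bound of Lemma~\ref{l:monoid} gives
(c)$\Rightarrow$(d). The implication (d)$\Rightarrow$(a) is trivial.

It remains to show that $H(x)\gg\log^2x$ if $\den$ has a root
$\zeta\notin\{0\}\cup\ru_k$. If $\zeta\notin\ru$, this follows from
Proposition~\ref{p:first}. Otherwise $\zeta^\ell=\zeta$ for some $\ell=k^j$ with
$j\ge1$. In the minimal $\ell$-Mahler equation of $f$, the coefficient of $f(z)$
is a multiple of $\den$, so it vanishes at $\zeta$. The automorphism
$z\mapsto\zeta z$ commutes with $z\mapsto z^\ell$. It therefore turns this
equation into the minimal $\ell$-Mahler equation of $f(\zeta z)$, and moves the
root $\zeta$ to $1$. As $h(\zeta^na_n)=h(a_n)$, we conclude by applying
Proposition~\ref{p:second} to $f(\zeta z)$, with $\ell$ in place of $k$.
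\end{proof}

\begin{remark}
For $f=\prod_{j\ge0}(1-z^{k^j})^{-1}$ we have $s=1$, and \eqref{eq:sharp} gives
$\log\alpha(x)\ge(1+o(1))\log^2x/(2\log k)$. By Mahler's formula \cite{Mah40},
this constant is optimal.
\end{remark}

\begin{remark}
Minimality cannot be dropped from Proposition~\ref{p:second}, since $f=1$
satisfies $(1-z)f(z)=-zf(z^k)+f(z^{k^2})$. The radial lower bound in
\cite[Proposition~7.7]{ABS} is stated for any equation with coprime
coefficients, and it would make this $f$ unbounded near $1$. So that statement
needs an additional hypothesis. It plays no role here.
\end{remark}

\section{Third gap: tame monoids}\label{s:third}

A monoid of matrices is \emph{tame} if every eigenvalue of each of its elements
lies in $\{0\}\cup\ru$. This section condenses arguments from \cite{Bel05},
\cite[Lemmas~4 and~5]{BCH16}, and \cite[Section~8]{ABS}.

\begin{theorem}\label{t:third}
Let $f$ be $k$-regular. The following conditions are equivalent, and
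$H(x)\asymp\log x$ if they fail.
\begin{statements}
\item $h(a_n)\in o(\log n)$.
\item The monoid $\Gamma$ is tame.
\item $h(a_n)\in O(\log\log n)$.
\end{statements}
\end{theorem}

We recall Burnside's theorem \cite[Chapter~XVII, \S3]{Lan02}: a submonoid of
$\Qbar^{m\times m}$ whose only invariant subspaces are $0$ and $\Qbar^m$ spans
$\Qbar^{m\times m}$.

\begin{lemma}\label{l:tame}
If finitely many matrices in $\Qbar^{m\times m}$ generate a tame monoid, then
the products of at most $n$ of them have size bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
We use induction on $m$. Suppose first that the only invariant subspaces are $0$
and $\Qbar^m$, as is the case for $m=1$. Then the monoid contains a basis
$Y_1,\dots,Y_{m^2}$ of $\Qbar^{m\times m}$. The non-zero eigenvalues of its
elements are roots of unity of bounded degree, so only finitely many traces
occur. A matrix $X$ is determined by the traces $\tr(XY_j)$. Hence the monoid is
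finite.

Otherwise, after a change of basis, which alters sizes by a bounded factor, each
generator has the block form
$X=\bigl(\begin{smallmatrix}X'&Z\\0&X''\end{smallmatrix}\bigr)$. The blocks $X'$
and the blocks $X''$ generate tame monoids of smaller dimension. A product
$X_1\cdots X_n$ has diagonal blocks $X_1'\cdots X_n'$ and $X_1''\cdots X_n''$,
and upper right block
\[
  \sum_{j=1}^nX_1'\cdots X_{j-1}'\,Z_j\,X_{j+1}''\cdots X_n'' .
\]
By the induction hypothesis, all three have polynomially bounded size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:third}]
If (b) holds, then Lemmas~\ref{l:monoid} and~\ref{l:tame} give
$\log\alpha(k^n-1)\ll\log n$, whence (c). Clearly (c) implies (a).

If (b) fails, then some $X\in\Gamma_j$, with $j\ge1$, has an eigenvalue
$\lambda\notin\{0\}\cup\ru$. Enlarge $S$ so that $\lambda$ is an $S$-integer.
Then $\size\lambda>1$ by (H2) and \eqref{eq:compare}. For any absolute value,
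the eigenvalues of a matrix are bounded by the sum of the absolute values of its
entries. With Lemma~\ref{l:monoid}, this gives
\[
  \size\lambda^n\le\size{X^n}\le\rho(jn)\le C\alpha(Ck^{jn}).
\]
Thus $H(x)\gg\log x$, and (a) fails. The reverse bound is part of
Theorem~\ref{t:second}.
\end{proof}

\section{Fourth gap: recognizing automatic series}\label{s:fourth}

\begin{theorem}\label{t:fourth}
Let $f$ be $k$-regular. The following conditions are equivalent, and
$H(x)\gg\log\log x$ if they fail.
\begin{statements}
\item $h(a_n)\in o(\log\log n)$.
\item The monoid $\Gamma$ is finite.
\item $f$ is $k$-automatic.
\item The sequence $(a_n)$ takes finitely many values.
\item $h(a_n)\in O(1)$.
\end{statements}
\end{theorem}

\begin{proof}
The $k$-kernel is the orbit of $f$ under $\Gamma$, and every $a_n$ is the
constant term of one of its elements. Hence
(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(a).

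Suppose that $\Gamma$ is infinite. An equality $\Gamma_n=\Gamma_{n+1}$ would
imply $\Gamma=\Gamma_n$, so these sets increase strictly and $\#\Gamma_n>n$. The
$a_i$ have bounded degree. So the last bound of Lemma~\ref{l:monoid} and (H3)
give
\[
  \log n\le\log\#\Gamma_n\le C\bigl(H(Ck^n)+1\bigr).
\]
Thus $H(x)\gg\log\log x$, and (a) fails.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:structure}]
If the conditions of Theorem~\ref{t:first} fail, we are in case (1) of
Theorem~\ref{t:main}. If they hold and those of Theorem~\ref{t:second} fail, we
are in case (2). Otherwise $f$ is $k$-regular. By Theorems~\ref{t:third}
and~\ref{t:fourth}, we are then in case (3) if $\Gamma$ is not tame, in case (4)
if it is tame and infinite, and in case (5) if it is finite. The five cases
clearly exclude each other.

The first equivalence in Theorem~\ref{t:structure} is contained in
Theorem~\ref{t:second}. Each side of the second equivalence implies that $f$ is
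$k$-regular, so that equivalence follows from Theorem~\ref{t:fourth}.
\end{proof}

\end{document}
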